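\documentclass[reqno]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\T}{\mathcal{T}_B}
\newcommand{\D}{\mathcal{D}}
\newcommand{\p}{\varphi}
\newcommand{\dx}{\,\mathrm{d}x}
\newcommand{\ov}{\overline}
\newcommand{\re}{\operatorname{Re}}

\numberwithin{equation}{section}

\title[Interpolation with derivatives by triangularization]{Interpolation with derivatives in de Branges spaces by triangularization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the interpolation theorem of Gon\c{c}alves and Littmann for the de Branges space $\HH(E^\nu)$. In suitable coordinates, sampling with derivatives is a triangular $\nu\times\nu$ operator matrix, and de Branges' sampling theorem inverts its diagonal. The same argument gives the conjectured norm convergence in $L^p$ de Branges spaces for $1<p<\infty$.
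\end{abstract}

\maketitle

\section{Introduction}

An entire function can often be rebuilt from a sparser set of nodes if derivatives are sampled along with values. Gon\c{c}alves and Littmann \cite[Theorem 2]{GL} proved a general theorem of this kind in de Branges spaces. The purpose of this article is to give a simpler proof of it.

\smallskip

The idea is already visible in the Paley-Wiener space $PW(\tau)$ of entire functions of exponential type at most $\tau$ that are square integrable on $\R$. With $t_n=\pi n/\tau$, every $F\in PW(2\tau)$ satisfies
\begin{equation}\label{vaaler}
F(z)=\Big(\frac{\sin\tau z}{\tau}\Big)^2\sum_{n\in\Z}\Big(\frac{F(t_n)}{(z-t_n)^2}+\frac{F'(t_n)}{z-t_n}\Big);
\end{equation}
see \cite{JF} and \cite[Theorem 9]{V}, and \cite{LA} for higher derivatives. To see why these data determine $F$, cut the spectrum of $F$ in half and write
\[
F(z)=e^{-i\tau z}F_0(z)+\sin(\tau z)F_1(z),\qquad F_0,F_1\in PW(\tau).
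\]
The values $F(t_n)=(-1)^nF_0(t_n)$ determine $F_0$ by Shannon's theorem. Once the first summand has been subtracted, the derivative at $t_n$ is $(-1)^n\tau F_1(t_n)$, and Shannon's theorem determines $F_1$.

\smallskip

In a de Branges space $\HH(E)$, the function $E=A-iB$ takes the place of $e^{-i\tau z}$, and $B$ takes the place of $\sin\tau z$. The nodes form the set $\T$ of real zeros of $B$. Shannon's theorem has the following classical counterpart, in which $K$ is the reproducing kernel (the definitions are recalled in Section \ref{dB-spaces}).

\medskip

\noindent{\bf Theorem A} (de Branges \cite[Theorem 22]{dB}). {\it Let $E$ be a Hermite-Biehler function without real zeros. If $B\notin\HH(E)$, then $F\mapsto\big(F(t)K(t,t)^{-1/2}\big)_{t\in\T}$ is a unitary map of $\HH(E)$ onto $\ell^2(\T)$.}

\medskip

Gon\c{c}alves \cite{Gon} extended \eqref{vaaler} to $\HH(E^2)$, and \cite{GL} treats $\HH(E^\nu)$ with derivatives up to order $\nu-1$. Both papers establish the formula on a dense subspace and then estimate the interpolation series. This takes bounds for inner products and Taylor coefficients of the interpolating functions, separation of the nodes, and a Hilbert-type inequality. Our proof needs neither the density argument nor any of these estimates. Its main points are the following.

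\begin{enumerate}
\item Each $F\in\HH(E^\nu)$ has a unique expansion $F=\sum_{k<\nu}B^kE^{\nu-1-k}F_k$ with $F_k\in\HH(E)$. In these coordinates the sampling map is triangular. Its $k$th diagonal entry is, up to signs and a constant, the unitary map of Theorem A multiplied by $\p'(t)^k$, where $\p$ is the phase of $E$.

\item Both the sufficiency (Theorem \ref{Thm2}) and the necessity (Theorem \ref{Thm3}) of a lower bound for $\p'$ on $\T$ can be read from this diagonal.

\item The only estimate required is a Bernstein inequality, which we prove. The formula behind it also gives a direct proof of the remaining main result of \cite{GL} (Theorem \ref{Thm1}). Thus we rely only on Theorem A and on textbook facts about Hardy and de Branges spaces.

\item The argument carries over to $L^p$ de Branges spaces with $1<p<\infty$, where it proves the norm convergence conjectured in \cite[Section 6]{GL}.
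\end{enumerate}

We write $X\lesssim Y$ if $X\le CY$ with $C$ independent of the functions and nodes involved, and $X\simeq Y$ if $X\lesssim Y\lesssim X$.

\section{Results}

\subsection{De Branges spaces}\label{dB-spaces}

For the facts below see \cite[Chapter 2]{dB} and \cite{Bar,Bar2}. Let $H^p$ be the Hardy space of the upper half-plane $\C^+$, and put $F^*(z)=\ov{F(\ov z)}$. A Hermite-Biehler function is an entire function $E$ with $|E^*|<|E|$ in $\C^+$. We set $A=\frac12(E+E^*)$ and $B=\frac i2(E-E^*)$. The space $\HH(E)$ consists of the entire functions $F$ with $F/E,F^*/E\in H^2$. It is a Hilbert space with norm $\|F\|_E=\|F/E\|_{L^2(\R)}$ and reproducing kernel
\begin{equation}\label{kernel}
K(w,z)=\frac{E(z)\ov{E(w)}-E^*(z)\ov{E^*(w)}}{2\pi i(\ov w-z)}.
\end{equation}
In particular $K(w,w)>0$ for $w\in\C^+$, and $K(s,t)=0$ for distinct $s,t\in\T$. Factoring a difference of $\nu$th powers shows that the kernel of $\HH(E^\nu)$ is
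\begin{equation}\label{kernel-nu}
K_\nu(w,z)=K(w,z)\sum_{k=0}^{\nu-1}\big(E(z)\ov{E(w)}\big)^{\nu-1-k}\big(E^*(z)\ov{E^*(w)}\big)^k .
\end{equation}

Suppose now that $E$ has no real zeros. Then $\Theta=E^*/E$ is an inner function that is analytic across $\R$, and $F\mapsto F/E$ maps $\HH(E)$ isometrically onto the model space $H^2\ominus\Theta H^2$. On $\R$ we have $\Theta=e^{2i\p}$, where the phase $\p$ is smooth and
\begin{equation}\label{phase}
\p'(x)=\re\Big(i\frac{E'(x)}{E(x)}\Big)=\pi\frac{K(x,x)}{|E(x)|^2}>0 .
\end{equation}
Since $B/E=\frac i2(1-\Theta)$, we have $|B/E|\le1$ in $\C^+$ and $|B/E|=|\sin\p|$ on $\R$. At a node $t\in\T$ the number $E(t)$ is real, and
\begin{equation}\label{node}
B'(t)=\p'(t)E(t),\qquad K_\nu(t,t)=\nu E(t)^{2\nu-2}K(t,t).
\end{equation}

\subsection{Main Results}

The three theorems of this section are due to Gon\c{c}alves and Littmann, and they carry the same numbers as in \cite{GL}.

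\begin{theorem}\label{Thm1}
Let $E$ be a Hermite-Biehler function. If $E'/E\in H^\infty$, then $\HH(E^\nu)$ is closed under differentiation for every integer $\nu\ge1$. Conversely, if $\HH(E^\nu)$ is closed under differentiation for one integer $\nu\ge2$, then $E'/E\in H^\infty$.
\end{theorem}

The condition $E'/E\in H^\infty$ excludes real zeros of $E$, since these would be poles of $E'/E$. Under this condition we define, for $t\in\T$ and $0\le j<\nu$,
\[
G_{\nu,j}(z,t)=\frac{B(z)^\nu}{(z-t)^{\nu-j}}\,\frac{P_{\nu,\nu-j-1}(z,t)}{j!},
\]
where $P_{\nu,\ell}(\cdot,t)$ is the Taylor polynomial of degree $\ell$ of $(z-t)^\nu/B(z)^\nu$ at $z=t$. The entire function $G=G_{\nu,j}(\cdot,t)$ equals $(z-t)^j/j!+O(|z-t|^\nu)$ near $t$, and it vanishes to order at least $\nu$ at the other nodes. Hence
\begin{equation}\label{delta}
G^{(\ell)}_{\nu,j}(s,t)=\delta_{s,t}\,\delta_{\ell,j}\qquad(s\in\T,\ 0\le\ell<\nu).
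\end{equation}
Moreover $G^*=G$, and $(1+|z|)\,G(z)/E(z)^\nu$ is bounded in $\C^+$, so $G\in\HH(E^\nu)$. The main theorem is the following.

\begin{theorem}\label{Thm2}
Let $\nu\ge2$, and let $E$ be a Hermite-Biehler function with $|E'/E|\le M$ in $\C^+$ and $\p'\ge\delta>0$ on $\T$. If $\HH(E)$ is finite-dimensional, assume also that $B\notin\HH(E)$.
\begin{enumerate}
\item Every $F\in\HH(E^\nu)$ has the expansion
\begin{equation}\label{series}
F(z)=\sum_{t\in\T}\sum_{j=0}^{\nu-1}F^{(j)}(t)\,G_{\nu,j}(z,t),
\end{equation}
which converges unconditionally in $\HH(E^\nu)$, and so locally uniformly in $\C$.
\item With constants that depend only on $\nu$, $M$ and $\delta$,
\begin{equation}\label{frames}
\sum_{t\in\T}\sum_{j=0}^{\nu-1}\frac{|F^{(j)}(t)|^2}{K_\nu(t,t)}
\simeq\|F\|_{E^\nu}^2\simeq
\sum_{t\in\T}\sum_{j=0}^{\nu-1}K_\nu(t,t)\,|\langle F,G_{\nu,j}(\cdot,t)\rangle_{E^\nu}|^2 .
\end{equation}
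\item Neither equivalence in \eqref{frames} survives the deletion of a single term.
\end{enumerate}
\end{theorem}

The proviso on finite-dimensional spaces does not appear in \cite{GL}, but it excludes only cases in which the conclusion is false. Indeed, if $B\in\HH(E)$, then $B^\nu$ is a non-zero element of $\HH(E^\nu)$ all of whose samples vanish. This happens for $E(z)=(z+i)^2$, where $B(z)=-2z$ and the other hypotheses hold. (The argument for $B\notin\HH(E)$ in \cite[Corollary 7]{GL} overlooks the finite-dimensional case.)

The lower bound for $\p'$ cannot be dropped either.

\begin{theorem}\label{Thm3}
Let $\nu\ge2$, and let $E$ be a Hermite-Biehler function with $E'/E\in H^\infty$. Suppose that
\[
\|F\|_{E^\nu}^2\lesssim\sum_{t\in\T}\sum_{j=0}^{\nu-1}\frac{|F^{(j)}(t)|^2}{K_\nu(t,t)}\qquad(F\in\HH(E^\nu)).
\]
Then $\p'$ is bounded away from zero on $\T$.
\end{theorem}

\section{Acknowledgments}

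Several ingredients are borrowed. Splitting the spectrum is the usual Fourier route to \eqref{vaaler}, and expanding in powers of $B$ imitates Newton's form of Hermite interpolation. The orthogonal decomposition behind Lemma \ref{expansion} is classical (see \cite[Lemma 4.1]{Bar}). It is used in \cite[Lemma 8]{GL} to prove density of the interpolating functions, and that is the earlier step closest to our argument.

Proposition \ref{bernstein} is due to Baranov \cite[Theorem 3.2]{Bar}, and its model space version to Dyakonov \cite{Dy}. We prove it by the squared kernel method of \cite{Bar3}, as in \cite[Section 5]{BJKS}. The latter also contains the argument for \eqref{PP}. The bound for $\Theta'$ in the proof of Theorem \ref{Thm1} adapts \cite[Proposition 6]{GL} to non-real points, and the test function in the proof of Theorem \ref{Thm3} is the one used in \cite{GL}.

\section{Differentiation on $\HH(E^\nu)$}

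In this section we prove the Bernstein inequality and Theorem \ref{Thm1}. Only the former is needed later.

\begin{lemma}\label{squared}
Suppose that $E$ has no real zeros, and let $f=F/E$ with $F\in\HH(E)$. Then
\begin{equation}\label{f-prime}
|f'(w)|\le\frac1{2\pi}\int_\R|f(x)|\,\Big|\frac{\Theta(x)-\Theta(w)}{x-w}\Big|^2\dx\qquad(w\in\C^+).
\end{equation}
\end{lemma}

\begin{proof}
Cauchy's formula gives $2\pi if'(w)=\int_\R f(x)(x-w)^{-2}\dx$. The function $f$ is orthogonal to $\Theta(x)^m(x-\ov w)^{-2}\in\Theta H^2$ for $m=1,2$. So the integral does not change when we insert the factor $(1-\Theta(w)\ov{\Theta(x)})^2$, whose modulus is $|\Theta(x)-\Theta(w)|^2$.
\end{proof}

\begin{proposition}\label{bernstein}
Suppose that $|E'/E|\le M$ in $\C^+$. Then $\p'\le M$ on $\R$, and for every $\nu\ge1$ differentiation maps $\HH(E^\nu)$ into itself with norm at most $4\nu M$.
\end{proposition}

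\begin{proof}
The first claim follows from \eqref{phase}. For the second we may take $\nu=1$, since $(E^\nu)'/E^\nu=\nu E'/E$. For real $h$, the bounded analytic function $\Theta(z+h)-\Theta(z)$ has modulus at most $2M|h|$ on $\R$, hence in $\C^+$. Thus $|\Theta'|\le2M$ in $\C^+$, and the squared quotient in \eqref{f-prime} is at most $\psi(x-\re w)$, where
\[
\psi(x)=4\min(M^2,x^{-2}),\qquad\int_\R\psi(x)\dx=16M .
\]
Young's inequality on each horizontal line gives $\|f'\|_{H^2}\le\frac8\pi M\|F\|_E$. Therefore $F'/E=f'+fE'/E$ lies in $H^2$, with norm at most $4M\|F\|_E$. The same holds for $F^*$, and $(F^*)'=(F')^*$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm1}]
It remains to prove the converse. Let $\HH(E^\nu)$ be closed under differentiation, with $\nu\ge2$. By the closed graph theorem, differentiation has finite norm $\D$. At a real zero of $E$ every element of $\HH(E^\nu)\ne\{0\}$ would vanish with all its derivatives, so there is no such zero.

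Fix $w\in\C^+$, and put $f=K(w,\cdot)/E$ and $H=E^\nu f$. Since $\nu\ge2$, both $H=E^{\nu-1}K(w,\cdot)$ and $\Theta H=E^{\nu-2}E^*K(w,\cdot)$ belong to $\HH(E^\nu)$, with norm $K(w,w)^{1/2}$. By \eqref{kernel-nu}, both $|H'(w)|$ and $|(\Theta H)'(w)|$ are then at most
\[
\D\,K(w,w)^{1/2}K_\nu(w,w)^{1/2}\le\D\sqrt\nu\,|E(w)|^{\nu-1}K(w,w)=\D\sqrt\nu\,|H(w)| .
\]
As $\Theta'H=(\Theta H)'-\Theta H'$ and $H(w)\neq0$, we obtain $|\Theta'(w)|\le2\D\sqrt\nu$. This holds for all $w\in\C^+$, so the quotient in \eqref{f-prime} has modulus at most $2\D\sqrt\nu$. By \eqref{kernel} that modulus also equals $2\pi|f(x)|/|E(w)|$. Using each fact once,
\[
|f'(w)|\le2\D\sqrt\nu\,\frac{\|f\|_{L^2}^2}{|E(w)|}=2\D\sqrt\nu\,|f(w)| .
\]
Since $\nu E'/E=H'/H-f'/f$, it follows that $|E'(w)/E(w)|\le3\D/\sqrt\nu$.
\end{proof}

\section{A Riesz basis for $\HH(E^\nu)$}\label{main-section}

Throughout this section $|E'/E|\le M$ in $\C^+$. The first lemma makes Theorem A available, the second provides the coordinates, and the third computes the sampling map in them.

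\begin{lemma}\label{B-not-in}
If $B\in\HH(E)$, then $\HH(E)$ is finite-dimensional.
\end{lemma}

\begin{proof}
We have $\int_\R\p'\sin^2\p\dx\le M\|B\|_E^2<\infty$, so the increasing function $\p$ is bounded. If $u_1,\dots,u_N\in\HH(E)$ are orthonormal, then $\sum_n|u_n(x)|^2\le K(x,x)$. Dividing by $|E(x)|^2$ and integrating, we get $\pi N\le\int_\R\p'\dx<\infty$ from \eqref{phase}.
\end{proof}

\begin{lemma}\label{expansion}
The map
\[
S(F_0,\dots,F_{\nu-1})=\sum_{k=0}^{\nu-1}B^kE^{\nu-1-k}F_k
\]
is an isomorphism of the direct sum $\HH(E)^{\oplus\nu}$ onto $\HH(E^\nu)$. The norms of $S$ and $S^{-1}$ depend only on $\nu$.
\end{lemma}

\begin{proof}
Multiplication by $\Theta$ is an isometry of $H^2$, so
\[
H^2\ominus\Theta^\nu H^2=\bigoplus_{k=0}^{\nu-1}\big(\Theta^kH^2\ominus\Theta^{k+1}H^2\big)=\bigoplus_{k=0}^{\nu-1}\Theta^k\big(H^2\ominus\Theta H^2\big).
\]
In other words, $(F_k)\mapsto E^{\nu-1}\sum_k\Theta^kF_k$ is a unitary map of $\HH(E)^{\oplus\nu}$ onto $\HH(E^\nu)$. We obtain $S$ from it by replacing $\Theta^k$ with $(B/E)^k=(\frac i2(1-\Theta))^k$. This is a change of basis in the polynomials in $\Theta$ of degree less than $\nu$. Hence $S$ is the unitary map composed with a fixed invertible scalar matrix.
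\end{proof}

We define the sampling map $J=(J_0,\dots,J_{\nu-1})$ on $\HH(E^\nu)$ by
\[
(J_jF)(t)=F^{(j)}(t)\,K_\nu(t,t)^{-1/2}\qquad(t\in\T).
\]

\begin{lemma}\label{triangular}
The map $J:\HH(E^\nu)\to\ell^2(\T)^{\oplus\nu}$ is bounded, with a bound depending only on $\nu$ and $M$. The entries $T_{jk}:\HH(E)\to\ell^2(\T)$ of $JS$ vanish for $j<k$, and
\begin{equation}\label{diagonal}
(T_{kk}F)(t)=\pm\frac{k!}{\sqrt\nu}\,\p'(t)^k\,\frac{F(t)}{K(t,t)^{1/2}},
\end{equation}
where the sign is that of $E(t)^{\nu-1}$.
\end{lemma}

\begin{proof}
By \eqref{kernel-nu} the kernels $K_\nu(t,\cdot)$, $t\in\T$, are pairwise orthogonal. Bessel's inequality and Proposition \ref{bernstein} give $\|J_jF\|\le\|F^{(j)}\|_{E^\nu}\le(4\nu M)^j\|F\|_{E^\nu}$.

For $F\in\HH(E)$ we have $T_{jk}F=J_j(B^kE^{\nu-1-k}F)$. At $t\in\T$ the function $B^kE^{\nu-1-k}F$ vanishes to order at least $k$, and by \eqref{node} its $k$th derivative is
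\begin{equation}\label{leading}
k!\,B'(t)^kE(t)^{\nu-1-k}F(t)=k!\,\p'(t)^kE(t)^{\nu-1}F(t).
\end{equation}
Now divide by $K_\nu(t,t)^{1/2}=\sqrt\nu\,|E(t)|^{\nu-1}K(t,t)^{1/2}$.
\end{proof}

\subsection{Proof of Theorem \ref{Thm2}}

By Lemma \ref{B-not-in} and the hypothesis, $B\notin\HH(E)$. Since $\delta\le\p'\le M$ on $\T$, Theorem A and \eqref{diagonal} show that each $T_{kk}$ is invertible, with $\|T_{kk}^{-1}\|\le\sqrt\nu\,\delta^{-k}$. Thus for every $c=(c_j)\in\ell^2(\T)^{\oplus\nu}$ the equation $JS(F_0,\dots,F_{\nu-1})=c$ has exactly one solution, given recursively by
\[
F_j=T_{jj}^{-1}\Big(c_j-\sum_{k<j}T_{jk}F_k\Big),\qquad j=0,\dots,\nu-1 .
\]
So $JS$ is invertible. By Lemma \ref{expansion}, \emph{$J$ is an isomorphism of $\HH(E^\nu)$ onto $\ell^2(\T)^{\oplus\nu}$}, and $\|J\|$ and $\|J^{-1}\|$ are bounded in terms of $\nu$, $M$ and $\delta$.

Let $(e_{j,t})$ be the standard orthonormal basis of $\ell^2(\T)^{\oplus\nu}$. By \eqref{delta},
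\[
J^{-1}e_{j,t}=K_\nu(t,t)^{1/2}\,G_{\nu,j}(\cdot,t).
\]
Applying $J^{-1}$ to the expansion of $JF$ in the basis $(e_{j,t})$ gives item (1). The two sums in \eqref{frames} are $\|JF\|^2$ and $\|(J^{-1})^{\dagger}F\|^2$, where $\dagger$ denotes the adjoint, and this gives item (2). If the term with index $(j,t)$ is deleted, the first sum vanishes at $F=J^{-1}e_{j,t}\ne0$ and the second at $F=J^{\dagger}e_{j,t}\neq0$. This gives item (3). \qed

\subsection{Proof of Theorem \ref{Thm3}}

Fix $t\in\T$. The unit vector $u=K(t,\cdot)K(t,t)^{-1/2}$ of $\HH(E)$ vanishes at all other nodes. Let $F=B^{\nu-1}u=S(0,\dots,0,u)$. Lemma \ref{expansion}, the hypothesis and Lemma \ref{triangular} give, in this order,
\[
1\lesssim\|F\|_{E^\nu}\lesssim\|JF\|=\frac{(\nu-1)!}{\sqrt\nu}\,\p'(t)^{\nu-1}.
\]
The constants do not depend on $t$, and $\nu\ge2$. \qed

\section{The \texorpdfstring{$L^p$}{Lp} case}

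The space $\HH^p(E)$ consists of the entire functions $F$ with $F/E,F^*/E\in H^p$, and its norm is $\|F\|_{E,p}=\|F/E\|_{L^p(\R)}$. It is shown in \cite[Section 6]{GL} that \eqref{series} converges locally uniformly for $F\in\HH^p(E^\nu)$, and convergence in norm is conjectured there. For $p=1$ the terms need not lie in the space, as \eqref{vaaler} shows. For $1<p<\infty$ the triangular argument applies.

\begin{theorem}\label{Lp-thm}
Let $E$ and $\nu$ be as in Theorem \ref{Thm2}, and let $1<p<\infty$. Then
\[
\widetilde JF=\big(F^{(j)}(t)/E(t)^\nu\big)_{0\le j<\nu,\ t\in\T}
\]
defines an isomorphism of $\HH^p(E^\nu)$ onto $\ell^p(\T)^{\oplus\nu}$. For every $F\in\HH^p(E^\nu)$ the series \eqref{series} converges unconditionally to $F$ in $\HH^p(E^\nu)$.
\end{theorem}

\subsection{Preliminaries}

We keep the hypotheses of Theorem \ref{Lp-thm} and let $1/p+1/q=1$. Division by $E$ identifies $\HH^p(E)$ with $H^p\cap\Theta\ov{H^p}$ (see \cite{Bar2}). Let $P_+$ be the Riesz projection. By M.~Riesz's theorem, the orthogonal projection $P_\Theta=P_+-\Theta P_+\ov\Theta$ of $L^2$ onto $H^2\ominus\Theta H^2$ also acts as a bounded projection of $L^p$ onto $H^p\cap\Theta\ov{H^p}$. Its adjoint is $P_\Theta$ acting on $L^q$. Applying $P_\Theta$ to $L^2\cap L^p$ shows that $\HH(E)\cap\HH^p(E)$ is dense in $\HH^p(E)$. Applying it to $L^2\cap L^q$ shows that, for $F\in\HH^p(E)$,
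\begin{equation}\label{duality}
\|F\|_{E,p}\lesssim\sup\big\{|\langle H,F\rangle_E|:\ H\in\HH(E)\cap\HH^q(E),\ \|H\|_{E,q}\le1\big\}.
\end{equation}

Next, $P_{\Theta^\nu}=\sum_{k<\nu}\Theta^kP_\Theta\ov\Theta^{\,k}$. The summands are projections that annihilate each other on $L^2$, hence on $L^p$. So the decomposition in the proof of Lemma \ref{expansion} holds in $L^p$ as a topological direct sum, and $S$ is an isomorphism of $\HH^p(E)^{\oplus\nu}$ onto $\HH^p(E^\nu)$.

Lemma \ref{squared} and Proposition \ref{bernstein} hold for the exponent $p$ with the same proofs, because $\int_\R f\ov g\dx=0$ for $f\in\Theta\ov{H^p}$ and $g\in\Theta H^q$. Since $\p'\le M$, distinct nodes are at least $\pi/M$ apart. Summing the elementary estimate $|f(t)|^p\lesssim\int_t^{t+\pi/M}(|f|^p+|f'|^p)\dx$ for $f=F/E^m$, we obtain for each integer $m\ge1$
\begin{equation}\label{PP}
\sum_{t\in\T}|F(t)/E(t)^m|^p\lesssim\|F\|_{E^m,p}^p\qquad(F\in\HH^p(E^m)).
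\end{equation}
The next lemma replaces Theorem A.

\begin{lemma}\label{R-iso}
The map $RF=(F(t)/E(t))_{t\in\T}$ is an isomorphism of $\HH^p(E)$ onto $\ell^p(\T)$.
\end{lemma}

\begin{proof}
By \eqref{PP}, $R$ is bounded for both exponents $p$ and $q$. For a finitely supported sequence $c$ put
\[
Vc=\sum_{t\in\T}c(t)\,\frac{E(t)K(t,\cdot)}{K(t,t)}\in\HH(E)\cap\HH^p(E),
\]
so that $RVc=c$. For $H$ as in \eqref{duality}, identity \eqref{phase} and H\"older's inequality give
\[
|\langle H,Vc\rangle_E|=\Big|\sum_{t\in\T}\frac{\pi\,\ov{c(t)}}{\p'(t)}\,\frac{H(t)}{E(t)}\Big|\le\frac\pi\delta\,\|c\|_{\ell^p}\|RH\|_{\ell^q}\lesssim\|c\|_{\ell^p}.
\]
Hence $V$ extends to a bounded right inverse of $R$. If $F\in\HH(E)\cap\HH^p(E)$, then the series $\sum_tF(t)K(t,\cdot)/K(t,t)$ converges to $VRF$ in $\HH^p(E)$, and by Theorem A it converges to $F$ in $\HH(E)$. So $VRF=F$ on a dense subspace, and therefore on all of $\HH^p(E)$.
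\end{proof}

\subsection{Proof of Theorem \ref{Lp-thm}}

The map $\widetilde J$ is bounded by \eqref{PP} and the $L^p$ form of Proposition \ref{bernstein}. As in Lemma \ref{triangular}, the matrix $\widetilde JS$ is triangular, and by \eqref{leading} its diagonal entries are $k!\,\p'(t)^kR$. These are invertible by Lemma \ref{R-iso} and the bounds $\delta\le\p'(t)\le M$. Hence $\widetilde J$ is an isomorphism. The functions $E(t)^\nu G_{\nu,j}(\cdot,t)$ lie in $\HH^p(E^\nu)$ by the decay noted after \eqref{delta}, and $\widetilde J$ sends them to the standard unit vectors. These vectors form an unconditional basis of $\ell^p(\T)^{\oplus\nu}$, and applying $\widetilde J^{-1}$ to the expansion of $\widetilde JF$ gives \eqref{series}. \qed

\end{document}
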